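\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\lea}{\lessapprox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Almost optimal decay of large steady Navier Stokes flows with axial and mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether steady solutions of the 3d Navier Stokes equation with finite Dirichlet energy decay like $1/|x|$ in exterior domains. We prove the rate $|x|^{-1+\epsilon}$, for every $\epsilon>0$, for all solutions which are axi-symmetric without swirl and symmetric about a plane normal to the axis. We assume nothing about the size of the solution, the sign of the vorticity, or a preliminary rate of decay. The energy equality, a Liouville theorem in exterior domains and uniqueness for small data follow in this class. The main new estimate bounds the pressure under a jet.
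\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We study smooth solutions of
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad {\rm div}\,u=0
\end{equation}
outside a ball in $\R^3$, which satisfy
\begin{equation}\label{D}
\nabla u\in L^2,\qquad u(x)\to0\quad{\rm as}\ x\to\infty .
\end{equation}
Leray \cite{Leray} constructed such solutions for boundary data of any size. A basic open question is whether they must satisfy
\begin{equation}\label{rate}
|u(x)|=O(1/|x|).
\end{equation}
For small data there is a solution with this decay \cite{Finn,Galdi}. Korolev and \v Sver\'ak \cite{KS} showed that its leading term is a Landau solution. Jia and \v Sver\'ak \cite{JS} found the next term, and they single out \eqref{rate} for general solutions as an open problem. In four dimensions the Dirichlet energy is scale invariant and the corresponding question is settled \cite{JS4}. In three dimensions \eqref{D} corresponds by scaling only to the rate $|x|^{-1/2}$.

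This gap persists under axial symmetry. Let $\rho$ be the distance to the axis. The bound $|u|\lesssim(\log\rho/\rho)^{1/2}$ is due to Choe and Jin \cite{CJ} and Weng \cite{Weng}; see \cite{CPZ,WY} for further estimates and conditional Liouville theorems. Korobkov, Pileckas and Russo \cite{KPR} proved that a solution without swirl in all of $\R^3$ vanishes. That result relies on a maximum principle in the whole space, which gives no sign in an exterior domain. The preprint \cite{Note} announces \eqref{rate} for forced flows without swirl in $\R^3$. We know of no published version of it, have not verified its argument, and do not use it.

We consider flows which in cylindrical coordinates have the form
\begin{equation}\label{sym}
u=u_\rho(\rho,z)e_\rho+u_z(\rho,z)e_z,\qquad u_\rho\ \text{even in }z,\quad u_z\ \text{odd in }z .
\end{equation}
Leray's construction preserves this class, so it contains arbitrarily large solutions.

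\begin{theorem}\label{main}
Let $u,p$ be a smooth solution of \eqref{NS} outside a ball, satisfying \eqref{D} and \eqref{sym}. Then, after a constant is added to $p$, for every $\epsilon>0$ and every integer $k\ge0$,
\begin{equation}\label{decay}
|\nabla^ku(x)|=O(|x|^{-1-k+\epsilon}),\qquad |\nabla^kp(x)|=O(|x|^{-2-k+\epsilon})\qquad{\rm as}\ x\to\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathcal O$ be a smooth exterior domain with the same symmetries. Let $u,p\in C^\infty(\overline{\mathcal O})$ satisfy \eqref{NS}, \eqref{D} and \eqref{sym}, with $p$ normalized as above. Then:

\smallskip\noindent
(I) The energy equality holds: with $n$ the outer normal of $\mathcal O$,
$$\int_{\mathcal O}|\nabla u|^2=\int_{\partial\mathcal O}\big(u\cdot\partial_nu-(p+\tfrac12|u|^2)\,u\cdot n\big).$$

\noindent
(II) If $u=0$ on $\partial\mathcal O$, then $u\equiv0$.

\smallskip\noindent
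(III) If $u|_{\partial\mathcal O}$ is small in $C^2$, then $u$ is the small solution of \cite{Finn,Galdi}. In particular \eqref{rate} holds with a small constant.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The decay in \eqref{decay} is uniform in all directions, including along the axis. The flux through the boundary is arbitrary.
\item The vorticity may change sign any number of times. The flow may contain strong jets along both halves of the axis, along the plane $z=0$, and along any number of surfaces in between.
\item The theorem falls short of \eqref{rate} by the $\epsilon$ in the exponent, and the proof needs both symmetries. The absence of swirl gives a maximum principle for the vorticity. The mirror symmetry allows us to work in a half space, where the vector field \eqref{X0} is monotone. It also forces the net force to vanish, so we do not address convergence to a nonzero Landau solution.
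\end{enumerate}
\end{remark}

The proof has two parts. The first shows that the kinetic energy is controlled by the pressure on the axis and on the plane $z=0$. The model is the identity
$$\int\frac{u_\rho^2}{\rho^2}\,dx=2\pi\int_{\rho=0}p\,dz$$
for unforced flows without swirl in $\R^3$, used in \cite{KPR}. It comes from testing \eqref{NS} with $e_\rho/\rho$. We find a family of divergence free fields which control all of $|u|^2$, with weight $|x|^{-1-\sigma}$ for any $\sigma\in(0,1)$.

The second part bounds the pressure on these two sets from above. Let $H=p+|u|^2/2$. There is nothing to prove where $H\le0$, so the difficulty comes from jets, in which $H>0$. As Amick \cite{Amick} observed in the plane, $H$ is monotone along the zero set of the vorticity $\omega$. It follows that $\omega$ has one sign in a jet which rests on the axis or on the plane. We then use the exact equation
\begin{equation}\label{key}
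{\rm div}\,\frac{\nabla H}{\omega}=\omega
\end{equation}
in the meridian plane.

The idea is already visible for a planar Euler flow $(u,v)$ above a wall $y=0$, periodic in $x$. Suppose that $\omega>0$ where $H>0$, that $H>0$ on the wall, and that $H\le 0$ for large $y$. Multiplying \eqref{key} by $V=\sqrt{2H}$ gives
$$\int_{H>0}\frac{|\nabla H+\omega Ve_y|^2}{\omega V}=\int_{y=0}(Vu-V^2)\le\int_{y=0}\Big(\frac{u^2}2-H\Big)=-\int_{y=0}p .$$
So the mean pressure under the jet is not positive, whatever the flow does elsewhere. The square on the left resembles the one behind Modica's gradient bound \cite{Modica}. Most of our work goes into localizing this inequality for viscous flows. Along the axis this costs a factor $(\log|x|)^{7/4}$. We recover it by modifying the test field so that it gains $(\log|x|)^2$ near the axis.

\subsection{Notations}
We write $r=|x|$, and $\theta$ for the angle to the positive $z$-axis. Thus $u_r,u_\theta$ are the spherical components of $u$. In the $(\rho,z)$-plane we set $a^\perp=(-a_z,a_\rho)$ and $dA=d\rho\,dz$, and ${\rm div}_2$ is the planar divergence. The quadrant $Q=\{\rho>0,z>0\}$ has sides $\Gamma_a=\{\rho=0\}$ and $\Gamma_e=\{z=0\}$. Constants may depend on the solution.

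\section{Main equations}

We use the standard properties of solutions satisfying \eqref{D}, see \cite[Chapter X]{Galdi}. After a rescaling, $u$ and $p$ are real analytic in $\{r\ge1\}$. After a constant is added to $p$, we have $u\in L^6$ and $p\in L^3$, and $u$, $p$ and all their derivatives tend to zero at infinity. Set
$$\omega=\partial_zu_\rho-\partial_\rho u_z={\rm div}_2\,u^\perp,\qquad \Omega=\omega/\rho .$$
The equations can be written as
\begin{equation}\label{gradH}
\nabla H=\omega u^\perp-\rho^{-1}(\nabla(\rho\omega))^\perp ,
\end{equation}
or in components as
\begin{align}
\partial_\rho(p+u_\rho^2)+u_\rho^2/\rho+\partial_z(u_\rho u_z)&=\partial_z\omega,\label{momr}\\
\partial_z(p+u_z^2)+\rho^{-1}\partial_\rho\big(\rho(u_\rho u_z+\omega)\big)&=0.\label{momz}
\end{align}
They imply
\begin{equation}\label{scalar}
\Delta H-u\cdot\nabla H=\omega^2,\qquad \Delta\Omega+\frac2\rho\partial_\rho\Omega-u\cdot\nabla\Omega=0 .
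\end{equation}
In particular the maximum of $H_+$ over the sphere of radius $r$ is non-increasing in $r$.

\begin{lemma}\label{jets}
Let $\Gamma=\Gamma_a$ and $\iota=1$, or let $\Gamma=\Gamma_e$ and $\iota=-1$. One of the following holds for large $r$.

(i) $H\le0$ on $\Gamma$.

(ii) There is a sector $S\subset Q$, bounded by $\Gamma$ and a curve $\Gamma'$ tending to infinity, such that $\iota\omega\ge0$ in $S$, $H\ge0$ on $\Gamma$, and $H\le0$ on $\Gamma'$. The curve $\Gamma'$ may be the other side of $Q$.
\end{lemma}

In case (ii) we say that $\Gamma$ \emph{carries a jet}.

\begin{proof}
If $\omega\equiv0$, then $H\equiv0$. Otherwise regard $\Omega$ as a real analytic function on the part $\{r\ge1\}$ of the whole $(\rho,z)$-plane, even in $\rho$. The operator acting on $\Omega$ in \eqref{scalar} is the Laplacian of $\R^5$ with a bounded drift, and $\Omega\to0$ at infinity. By the strong maximum principle, $\Omega$ takes both signs near each zero in $\{r>1\}$, and each component of $\{\Omega\ne0\}$ reaches the circle $r=1$. On that circle $\Omega$ has finitely many zeros.

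Hence the zero set is a locally finite graph with no free ends and finitely many faces. By Euler's formula it has finitely many vertices and unbounded edges. Outside a compact set it therefore consists of finitely many disjoint simple curves tending to infinity, across which $\Omega$ changes sign. These curves stay off the axis, since $\Omega$ is even in $\rho$. One of them is $\Gamma_e$, since $\Omega$ is odd in $z$. They cut the far part of $Q$ into sectors.

Orient such a curve towards infinity, with unit tangent $\tau$. By \eqref{gradH}, $\partial_\tau H=\tau^\perp\cdot\nabla\omega$, and $\tau^\perp$ points to the side facing $\Gamma_a$. Since $H\to0$, we have $H\le0$ on the curve if $\omega>0$ on this side, and $H\ge0$ otherwise. On $\Gamma_a$ we have $\partial_zH=-2\Omega$. So $H\le0$ on $\Gamma_a$ if $\omega<0$ in the adjacent sector, and $H\ge0$ otherwise. The lemma follows, with $S$ the sector adjacent to $\Gamma$.
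\end{proof}

For $s\in(0,1]$ consider the bound
\begin{equation}\tag{$A_s$}
\int_{1<|x|<R}|u|^2\,dx\le CR^{1+s}\qquad\text{for all }R>1 .
\end{equation}
Since $u\in L^6$, $(A_1)$ holds. Theorem \ref{main} will follow from the next statement.

\begin{proposition}\label{improve}
If $(A_s)$ holds, then $(A_\sigma)$ holds with $\sigma=s(1-\gamma/4)$. Here $\gamma=\gamma(s)>0$ can be taken constant on compact subsets of $(0,1)$.
\end{proposition}

From now on we assume $(A_s)$. The small number $\gamma$ is fixed in Lemma \ref{confine}.

In sections 3--5, $R$ is large, and $u,p$ denote the rescaled solution $Ru(Rx)$, $R^2p(Rx)$. With $\La=R^s$ it satisfies, for $t>1/R$,
\begin{equation}\label{poly}
\int_{1/R<r<t}|u|^2\,dx\lesssim\La t^{1+s},\qquad|\nabla^ku|\lesssim R^{k+1},\qquad|\nabla^kp|\lesssim R^{k+2}.
\end{equation}
We write $a\lea b$, or $a=O^*(b)$, if $|a|\le C_\epsilon R^\epsilon b$ for every $\epsilon>0$. Let
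$$A=\{10^{-1}\le r\le10\},\qquad A^*=\{10^{-4}\le r\le10^4\},$$
and define
\begin{equation}\label{GTh}
G=\int_{A^*}\Big(|u|^2+\frac{u_\rho^2}{\rho^2}\Big)dx,\qquad T=\int_{A^*\cap\{\rho<\La^{-\gamma}\}}|u|^2dx,\qquad h=\sup_{r\ge1/100}H_+ .
\end{equation}
A bound by a power of $\La$ which holds on one annulus for all large $R$ also holds on any other fixed annulus. The letter $\chi$ denotes a non-negative function supported in $[1/4,8]$ with bounded $C^3$ norm. Note that $|\chi'|^2\lesssim\chi$.

\section{Bounds on the pressure and the vorticity}

\begin{lemma}\label{press}
We have $\int_{A^*}|p|\,dx\lea\La$, and
\begin{equation}\label{tube}
\int_{\{10^{-3}\le r\le10^3,\ \rho<\La^{-2\gamma}\}}|H|\,dx\lesssim(T+\La^{1-\gamma})\log R .
\end{equation}
\end{lemma}

\begin{proof}
In the original variables, let $\zeta$ vanish near the unit ball and equal $1$ outside a larger ball. Then $-\Delta(\zeta p)=\partial_i\partial_j(\zeta u_iu_j)+g$ with $g\in C_c^\infty$. Up to a sign, $\int g$ is the flux of $\nabla p+u\cdot\nabla u=\Delta u$ through a large sphere, which is zero. Hence $\zeta p=\mathcal R_i\mathcal R_j(\zeta u_iu_j)+O(|x|^{-2})$, where $\mathcal R_i$ are the Riesz transforms.

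Now rescale. By \eqref{poly}, the part of $u$ outside a slightly larger annulus contributes $O(\La)$ pointwise. For the rest we use the Calder\'on--Zygmund inequality in $L^q$ with $q=1+1/\log R$. Its constant is $O(\log R)$, and $|u|^{2(q-1)}\lesssim1$. This proves the first bound. For \eqref{tube} we apply the same inequality only in $A^*\cap\{\rho<\La^{-\gamma}\}$. For a source point $x'$ with $\rho'\ge\La^{-\gamma}$, the integral of $|x-x'|^{-3}$ over $\{\rho<\La^{-2\gamma}\}$ is $O(\La^{-2\gamma})$.
\end{proof}

\begin{lemma}\label{offaxis}
There is an absolute constant $C$ with the following property. If $B$ is a disc in the meridian plane, with center in $A^*$ at distance $\varrho$ from the axis and with radius $\varrho/100$, then
$$\sup_BH_+\lea\varrho^{-C}\La^{4/3},\qquad\int_B\omega^2dA\lea\varrho^{-C}\La^{5/3},\qquad\int_B\frac{|\nabla\omega|^2}{1+|\omega|}\,dA\lea\varrho^{-C}\La^{4/3}.$$
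\end{lemma}

\begin{proof}
Rescale the solution so that $\varrho=1$. On the doubled disc, $\int(|u|^2+|H|)\,dA\le E$ with $1\le E\lea\La/\varrho$. Both $f=H_+$ and $f=|\Omega|$ are subsolutions of the homogeneous equations in \eqref{scalar}. For concentric discs $B'\Subset B''$ they satisfy
\begin{equation}\label{cacc}
\|\nabla f\|^2_{L^2(B')}\lesssim\int_{B''}f^2(1+|u|)\,dA,\qquad \sup_{B'}f^2\lesssim\|f\|_{L^2(B'')}\|f\|_{H^1(B'')}.
\end{equation}
The first inequality is Caccioppoli's, and uses ${\rm div}\,u=0$. For the second, the maximum of $f$ on each circle between $B'$ and $B''$ is at least $\sup_{B'}f$. We apply the one dimensional interpolation inequality on these circles and integrate over the radius.

Let $f=H_+\le M$ on a disc, with $M\ge1$. Then $\int f^2\le ME$ and $\int f^2|u|\le M^{3/2}E$. So $\sup f\lesssim M^{5/8}E^{1/2}$ on a smaller disc. Starting from \eqref{poly} and repeating this finitely many times gives $H_+\lea E^{4/3}$.

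Let $\|\Omega\|_{H^1}\le Y$ on a disc, with $Y\ge E$. An integration by parts gives $\|\Omega\|_2^2\lesssim E^{1/2}Y$ on a smaller disc. By \eqref{cacc}, on a still smaller disc,
$$\|\nabla\Omega\|_2^2\lesssim\|\Omega\|_\infty\|\Omega\|_2E^{1/2}\lesssim E^{7/8}Y^{5/4}.$$
Repeating this gives $\|\Omega\|_{H^1}\lea E^{7/6}$, and then $\|\Omega\|_2^2\lea E^{5/3}$.

Finally, multiply the equation for $\Omega$ by $\rho\,{\rm sgn}(\Omega)\log(1+|\Omega|)$ and a cutoff. This gives $\int|\nabla\Omega|^2/(1+|\Omega|)\lea\int|\Omega|(1+|u|)\lea E^{4/3}$. Undoing the scaling costs a fixed power of $\varrho$.
\end{proof}

Near the axis $H$ may be as large as $\La^2$. Here we have to keep track of logarithms.

\begin{lemma}\label{head}
Let $\gamma$ be below a small absolute constant. For every $\mu>0$,
\begin{equation}\label{hbound}
h(R)^{1/2}\le\mu\,h(R/4)^{1/2}+C_\mu(\log R)^{3/4}(T+\La^{1-\gamma}).
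\end{equation}
In particular $h\lea\La^2$.
\end{lemma}

\begin{proof}
Let $h=h(R)$ and $E=T+\La^{1-\gamma}$. We may assume that $h\ge\La^{3/2}$ and $h(R/4)\le\mu^{-2}h$. Then $H\lesssim h$ in the annulus $\{1/400<r<1/100\}$, in which we now work. By Lemma \ref{offaxis}, the set $\{H>h/4\}$ lies in $\{\rho<\La^{-2\gamma}\}$. By \eqref{tube} its volume is $O(Eh^{-1}\log R)$. Put
$$\delta=E\,(h^{-1}\log R)^{1/2}.$$
It suffices to show that $\delta\gtrsim1/\log\log R$, so assume that $\delta$ is small.

Let $f_1=(H-h/4)_+$ and $f_2=(H-h/2)_+$. Caccioppoli's inequality gives $\int|\nabla f_1|^2\lesssim h^2\delta$ on a smaller annulus. Choose a sphere $\{r=r_1\}$ with $r_1<1/200$ on which
$$\int|\nabla f_1|^2\lesssim h^2\delta,\qquad\int_{f_1>0}|u|^2\lesssim E,\qquad|\{f_1>0\}|\lesssim Eh^{-1}\log R .$$
For a function $f\ge0$ on a sphere whose support has small area, symmetrization gives
\begin{equation}\label{iso}
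|\{f>t\}|\le|\{f>0\}|\exp\big(-ct^2/\|\nabla f\|_2^2\big).
\end{equation}
So $|\{f_2>0\}|\lesssim Eh^{-1}(\log R)\,e^{-c/\delta}$ on this sphere. Since $f_2$ has bounded support, \eqref{scalar} gives
$$\int_{r>r_1}|\nabla f_2|^2\le\int_{r=r_1}\big(f_2^2|u|+f_2|\nabla f_2|\big)\lesssim h^2e^{-c/(2\delta)} .$$
Hence $\int|\nabla f_2|^2\lesssim h^2e^{-c/(2\delta)}$ on some sphere of radius between $1/200$ and $1/100$. On this sphere $\max f_2\ge h/2$. By \eqref{poly}, the set $\{f_2>h/4\}$ contains a cap of radius $R^{-4}$. Now \eqref{iso} gives $e^{c/(2\delta)}\lesssim\log R$, as required.

The last claim follows by iterating \eqref{hbound} with $\mu=1/2$, since $T\lesssim\La$.
\end{proof}

\section{The pressure under a jet (I): first estimates}

\subsection{The basic inequality}
Suppose that $\Gamma$ carries a jet, with sector $S$. The unit vector $e=\iota e_\theta$ points away from $\Gamma$. Since $\omega$ vanishes on $\partial S$, we regularize \eqref{key}. With $\varepsilon=R^{-100}$, define in $S$
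$$\xi=\rho|\omega|,\qquad\lambda=\log(1+\xi/\varepsilon),\qquad\varpi=\frac{\xi+\varepsilon}{\rho},\qquad W=\iota(u-\nabla\lambda)^\perp .$$
By \eqref{gradH},
\begin{equation}\label{W}
{\rm div}_2W=|\omega|,\qquad\varpi W=\nabla H+\iota\frac\varepsilon\rho u^\perp .
\end{equation}
On $\Gamma$ we have $\lambda=0$, and therefore $W\cdot e=-u_r$.

Let $V$ be a $C^1$ non-decreasing function of $H$ which vanishes for $H\le1$, with $V'\lesssim1$ and $V^2\lesssim H_+$. We extend $V(H)$ by zero outside $S$. Since $H\le0$ on $\Gamma'$, the extension is $C^1$ in $\overline Q$ for $r\ge R^{-1/2}$. In $S$ put
$$q=V\varpi+\frac{V'|\nabla H|^2}{\varpi}\quad\text{if }\rho\ge\varepsilon^{1/2},\qquad q=2(VV')^{1/2}|\nabla H|\quad\text{if }\rho<\varepsilon^{1/2}.$$
In both cases $q\ge2(VV')^{1/2}|\nabla H|$.

\begin{lemma}\label{basic}
Let $\varphi\ge0$ be supported in $\{R^{-1/2}\le r\le R\}$, with $\varphi+|\nabla\varphi|\lesssim R$. Then
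\begin{equation}\label{bineq}
\begin{split}
\int_S\varphi q\,dA\le{}&\int_\Gamma\varphi Vu_r\,dr-\iota\int_SV\nabla\varphi\cdot u^\perp dA\\
&+C\log R\int_S|\nabla\varphi\cdot(\nabla V)^\perp|\,dA+C .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The divergence theorem for $\varphi VW$ gives
$$\int_S\varphi\big(V|\omega|+V'\nabla H\cdot W\big)dA=\int_\Gamma\varphi Vu_r\,dr-\int_SV\nabla\varphi\cdot W\,dA .$$
In the last integral we move the derivative off $\lambda$. There are no boundary terms, because $\lambda=0$ on $\Gamma$ and $V=0$ near $\Gamma'$. As $0\le\lambda\lesssim\log R$, the right side is at most the right side of \eqref{bineq}. By \eqref{poly} the latter is $O(R^{10})$.

For $\rho\ge\varepsilon^{1/2}$ we have $|\omega|\ge\varpi-\varepsilon^{1/2}$. By \eqref{W} and $\varpi\ge\varepsilon/\rho$,
$$\nabla H\cdot W\ge(1-\varepsilon^{1/4})\frac{|\nabla H|^2}{\varpi}-\varepsilon^{1/4}|u|^2 .$$
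For $\rho<\varepsilon^{1/2}$ we have $\nabla H\cdot W\ge-|u||\nabla H|$. By \eqref{poly} and the choice of $\varepsilon$, all the resulting errors are $O(1)$.
\end{proof}

For a level $\eta\ge1$ we make the choice
\begin{equation}\label{Vchoice}
\pi(H)=\min\big(1,(H/\eta-1)_+\big),\qquad V^2=2\int_0^H\pi^2,\qquad N=2\int_0^H\pi .
\end{equation}
Then $VV'=\pi^2$ and $V'\lesssim\eta^{-1/2}$. Define
$$D=\int_S\chi(r)\,(q+\partial_eN)\,dA,\qquad P(\eta)=\int_{S\cap A\cap\{H>\eta\}}(\partial_eH)_+\,dA .$$
The integrand of $D$ is non-negative, since
\begin{equation}\label{defect}
q+\partial_eN\ge2\pi\,(|\nabla H|+\partial_eH)\ge4\pi\,(\partial_eH)_+ .
\end{equation}

We apply \eqref{bineq} with $\varphi=\chi(r)$. Integration along circles gives $\int_S\chi\,\partial_eN\,dA=-\int_\Gamma\chi N\,dr$. On $\Gamma$ we have $|u|=|u_r|$ and $H\ge0$, so
$$Vu_r-N\le\tfrac12u_r^2+\tfrac12V^2-N\le\tfrac12u_r^2-H+4\eta=-p+4\eta .$$
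On each quarter circle, $V$ vanishes at the end opposite to $\Gamma$. So $\int|\partial_eV|=V|_\Gamma+2\int(\partial_eV)_+$ there. Finally $u^\perp\cdot e_r=u_\theta$. We obtain
\begin{equation}\label{anchor}
\begin{split}
D+\int_\Gamma\chi p\,dr\le{}&-\iota\int_S\chi'Vu_\theta\,dA+C\eta\\
&+C\log R\,\Big(\sup_{\Gamma\cap A}H_+^{1/2}+\eta^{-1/2}P(\eta)\Big).
\end{split}
\end{equation}
Since $|u_\theta|\le|u_\rho|+\rho|u_z|/r$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_{S\cap A}V|u_\theta|\,dA\lesssim G^{1/2}\Big(\int_{S\cap A}V^2dx\Big)^{1/2}.
\end{equation}

\subsection{Bounds at the level $\La$}

\begin{lemma}\label{crude}
We have $G\lea\La$. For $0\le\rho\le1/4$,
\begin{equation}\label{uz}
\int\chi(z)u_z^2(\rho,z)\,dz\lesssim h+\int\chi(z)u_\rho^2(\rho,z)\,dz+O^*(\La).
\end{equation}
If $\Gamma$ carries a jet, then $P(\La^{3/5})\lea\La$. Moreover, for every $t\ge\La^{2/3}$,
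\begin{equation}\label{level}
\int_{S\cap A\cap\{t<H<2t\}}\Big(|\nabla H|+\frac{|\nabla H|^2}{t^{1/2}\varpi}\mathbf 1_{\rho\ge\varepsilon^{1/2}}\Big)dA\lea\La+t .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the radial momentum.} Let $\beta(\rho)\ge0$ equal $1$ for $\rho\le1/4$ and vanish for $\rho\ge1/2$. Multiply \eqref{momr} by $\chi(z)\beta(\rho)$ and integrate over $\rho>\rho_1$, where $0\le\rho_1\le1/4$. In the viscous term write $\omega=\partial_zu_\rho-\partial_\rho u_z$ and integrate by parts. Using Lemma \ref{press} and $\int|u_\rho||u_z|\,dA\lesssim(\La G)^{1/2}$, we get
\begin{equation}\label{rad}
\begin{split}
\int\chi\,(p+u_\rho^2)(\rho_1,z)\,dz={}&\int_{\rho>\rho_1}\chi\beta\frac{u_\rho^2}\rho\,dA+\int\chi'u_z(\rho_1,z)\,dz\\
&+O^*\big(\La+(\La G)^{1/2}\big).
\end{split}
\end{equation}
Now $u_z^2=2H-2(p+u_\rho^2)+u_\rho^2$ and $|\int\chi'u_z|\lesssim(\int\chi u_z^2)^{1/2}$. This gives \eqref{uz}, for the moment with the extra error $O^*((\La G)^{1/2})$. Taking $\rho_1=0$ and using $h\lea\La^2$, we conclude that
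\begin{equation}\label{paxis}
\int_{\Gamma_a}\chi p\,dr=\int\chi\beta\frac{u_\rho^2}\rho\,dA+O^*\big(\La+(\La G)^{1/2}\big).
\end{equation}

\emph{Step 2: the axis.} Suppose that $\Gamma_a$ carries a jet, and let $\La^{1/2}\le\eta\le\La$. By \eqref{anchor}, \eqref{CS}, \eqref{paxis} and Lemmas \ref{press} and \ref{head},
\begin{equation}\label{iter}
D+\int\chi\beta\frac{u_\rho^2}\rho\,dA\lea\La+(\La G)^{1/2}+\eta^{-1/2}P(\eta).
\end{equation}
Let $K$ be a large absolute constant. Let $a_k$ be the infimum of the exponents $a$ for which $G+P(K^k\La^{1/2})=O(\La^a)$. It is finite by \eqref{poly}. Applying \eqref{defect} and \eqref{iter} at finitely many scales comparable to $R$ gives
$$a_{k+1}\le\max\big(1,\ \tfrac12(1+a_k),\ a_k-\tfrac14\big).$$
Hence $G\lea\La$ and $P(\La^{3/5})\lea\La$. Then \eqref{iter} gives $D\lea\La$ for $\eta=\La^{3/5}$. If $\Gamma_a$ carries no jet, then $p\le H\le0$ on $\Gamma_a$, and \eqref{paxis} alone gives $G\lea\La$ in the same way. This also completes the proof of \eqref{uz}.

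\emph{Step 3: the plane.} Multiply \eqref{momz} by $\chi(\rho)\beta(z)$ and integrate over $Q$. By Lemmas \ref{press} and \ref{offaxis}, $\int_{\Gamma_e}\chi p\,dr=O^*(\La)$. If $\Gamma_e$ carries a jet, \eqref{anchor} gives $D\lea\La+\eta^{-1/2}P(\eta)$. As before, $P(\La^{3/5})\lea\La$, and $D\lea\La$ for $\eta=\La^{3/5}$.

\emph{Step 4: level sets.} Take $\eta=\La^{3/5}$. On $\{t<H<2t\}$ we have $\pi=1$, $V\approx t^{1/2}$ and $V'=1/V$. Integration along circles shows that the integral of $-\chi\,\partial_eH$ over this part of $S$ is $O(t)$. So the integral of $\chi q$ over it is at most $D+Ct$. This is \eqref{level}.
\end{proof}

\section{The pressure under a jet (II): confinement}

We now gain a power of $\La$ in \eqref{anchor}. The point is that fluid with large $H$ stays close to $\Gamma$. We first show that $H$ is nearly constant along streamlines in a jet.

\begin{lemma}\label{transport}
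If $\Gamma$ carries a jet, $t\ge\La^{2/3}$ and $\La^{-1}\le\varrho\le 1$, then
\begin{equation}\label{trans}
\int_{S\cap A\cap\{t<H<2t,\ \rho>\varrho\}}|u\cdot\nabla H|\,dA\lea\varrho^{-C}(\La+t)^{3/4}\La^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gradH},
$$u\cdot\nabla H=\iota\rho^{-1}u^\perp\cdot\nabla\xi=\xi^{-1}\nabla H\cdot\nabla\xi .$$
Where $|\omega|\le1$ we use the first expression. By Lemma \ref{offaxis} its integral is $O^*(\varrho^{-C}\La^{1/2}\La^{2/3})$. Where $|\omega|>1$ we have $\varpi\le2|\omega|$, and we use the second expression:
$$|u\cdot\nabla H|\lesssim\frac{|\nabla H|}{\varpi^{1/2}}\cdot\frac{|\nabla\omega|+|\omega|/\rho}{|\omega|^{1/2}} .$$
The claim follows from \eqref{level} and Lemma \ref{offaxis}.
\end{proof}

\begin{lemma}\label{confine}
There is $\gamma>0$, depending on $s$ as in Proposition \ref{improve}, such that for large $R$ the following holds. If $\Gamma$ carries a jet, then the set $S\cap A\cap\{H>\La^{1-\gamma}\}$ lies within distance $\La^{-2\gamma}$ of $\Gamma$.
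\end{lemma}

\begin{proof}
\emph{Step 1: a weighted perimeter.} Let $\eta=\La^{1-\gamma}$, $\delta=\La^{-a}$ and $\varrho=\La^{-b}$, where $\gamma\ll a\ll b\ll1$ are chosen below. Let $\phi$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. In this proof we take $V=\eta^{1/2}\phi(H/\eta)$ and $f=V^2/\eta$. Then $q\gtrsim\eta|\nabla f|$.

Let $\varphi_0=1-\cos\theta$ if $\Gamma=\Gamma_a$, and $\varphi_0=\cos\theta$ if $\Gamma=\Gamma_e$. Let $\zeta(r)$ be a standard cutoff, supported in $[\delta,2/\delta]$ and equal to $1$ on $[2\delta,1/\delta]$. The function $\varphi=\varphi_0\zeta$ vanishes on $\Gamma$, and $\nabla\varphi_0\cdot u^\perp=-\iota\rho u_r/r^2$. So \eqref{bineq} gives
\begin{equation}\label{three}
\begin{split}
\eta\int\varphi|\nabla f|\,dA\lesssim{}&\Big|\int V\frac{\zeta u_r}{r^2}\rho\,dA\Big|+\int V|\zeta'||u_\theta|\,dA\\
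&+\log R\int|\nabla\varphi||\nabla V|\,dA+1 .
\end{split}
\end{equation}
We apply the previous lemmas on the annuli $\{r\sim\ell\}$ with $\delta/2\le \ell\le2/\delta$. This costs at most a factor $\delta^{-C}$, with $C$ absolute. By \eqref{level}, the third term in \eqref{three} is $O^*(\delta^{-C}\eta^{-1/2}\La)$.

For the second term, rescaling gives
$$\int_{r\sim \ell}\frac{u_\theta^2}{\rho^2}dx\lea\La \ell^{s-1},\qquad\int_{r\sim \ell}V^2dx\lea\La\min(\ell^3,\ell^{1+s}).$$
As in \eqref{CS}, the second term is therefore $O^*(\La\delta^{s/2}+\La\delta^{1-s})$. If $s=1$ we use in addition that the original $H$ is in $L^3$. Then $\int V^2dx\lesssim\eta(\La/\eta)^3$, and $\La\delta^{1-s}$ can be replaced by $\La^{1+\gamma}\delta$.

For the first term, choose $\psi(r)$ supported in $[\delta/2,2/\delta]$, with $\psi'=\zeta/r^2$ for $r\ge\delta$ and $|\psi|+r|\psi'|\lesssim1/r$. Replacing $\zeta u_r/r^2$ by $u\cdot\nabla\psi$ makes an error $O(\La\delta^{s/2})$, by \eqref{poly}. Next multiply $\psi$ by a cutoff in $\rho$ which vanishes for $\rho<\varrho$ and equals $1$ for $\rho>2\varrho$. This makes an error
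$$\lesssim\delta^{-C}\eta^{1/2}\int_{\rho<2\varrho,\ \delta/2<r<2/\delta}\Big(|u|+\frac{|u_\rho|}\rho\Big)dx\lea\delta^{-C}\varrho\La .$$
Now integrate by parts, using ${\rm div}\,u=0$ and the tangency of $u$ to $\partial Q$. By \eqref{trans}, what remains is $O^*((\delta\varrho)^{-C}\eta^{-1/2}\La^{17/12})$.

We choose $b$ small, then $a$ small compared with $b$. We then choose $\gamma$ small compared with $a\min(s,1-s)$, or compared with $a$ if $s=1$, and small enough for Lemma \ref{head}. The right side of \eqref{three} is then $O(\La^{1-10\gamma})$. Hence
\begin{equation}\label{perim}
\int_{A^*\cap Q}\varphi_0|\nabla f|\,dA\lesssim\La^{-9\gamma}.
\end{equation}

\emph{Step 2: geometry.} Let $d$ denote the angle to $\Gamma$, so that $\varphi_0\gtrsim d^2$. Suppose that $H(x_0)>\eta$ at a point $x_0\in S\cap A$ whose angle $d_0$ is at least $\La^{-2\gamma}/10$.

On each quarter circle $f$ vanishes at the end opposite to $\Gamma$. If $f>1/2$ at a point of such a circle with $d\ge d_0/2$, then $\int\varphi_0|\nabla f|\gtrsim d_0^2$ on that circle. By \eqref{perim} these radii form a set of measure $O(\La^{-5\gamma})$. So there are radii $r_1<|x_0|<r_2$, close to $|x_0|$, on which $f\le1/2$ for $d\ge d_0/2$.

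By the maximum principle, the component of $S\cap\{H>\eta\}$ containing $x_0$ reaches $\Gamma$ or the region $\{r<1/100\}$. On this component $f=1$. It therefore meets every ray with $d_0/2<d<d_0$ between the radii $r_1$ and $r_2$. On each such ray $f$ varies by at least $1/2$. So the left side of \eqref{perim} is at least $cd_0^3\gtrsim\La^{-6\gamma}$, a contradiction.
\end{proof}

We summarize the estimates needed in the last section. Put
\begin{equation}\label{Err}
\mathcal E=(TG\log R)^{1/2}+h^{1/2}\log R+\La^{1-\gamma/3}.
\end{equation}

\begin{proposition}\label{wall}
(i) For $\Gamma=\Gamma_a$ and for $\Gamma=\Gamma_e$ we have $\int_\Gamma\chi p\,dr\le C\mathcal E$.

(ii) Let $g$ be supported in $\{1/2\le r\le4\}$, with $|g|+|\partial_zg|\lesssim1+|\log\rho|$ and $|\partial_\rho g|\lesssim1/\rho$. Then $|\int_Q\omega g\,dA|\lesssim h^{1/2}\log R+O^*(\La^{5/6})\lesssim\mathcal E$.
\end{proposition}

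\begin{proof}
(i) If $\Gamma$ carries no jet, then $p\le0$ on $\Gamma$. Otherwise use \eqref{anchor} with $\eta=\La^{1-\gamma}$, and drop $D\ge0$. The term $\eta^{-1/2}P(\eta)$ is $O^*(\La^{1/2+\gamma})$.

Let $\Gamma=\Gamma_a$. By Lemma \ref{confine} and \eqref{tube}, $\int_{S\cap A}V^2dx\lesssim(T+\La^{1-\gamma})\log R$. The claim follows from \eqref{CS} and $G\lea\La$.

Let $\Gamma=\Gamma_e$. On the support of $\chi V$ we have $z\le\La^{-2\gamma}$, and $H\lea\La^{4/3}$ by Lemma \ref{offaxis}. Define $\Phi$ by $r^{-1}\partial_\theta\Phi=\chi'(r)/\rho$ and $\Phi=0$ on $\Gamma_e$. Then $|\Phi|+|\partial_r\Phi|\lesssim\La^{-2\gamma}$ on the support of $V$, and
$$\int_S\chi'Vu_\theta\,dA=-\int_S\big(\Phi\,u\cdot\nabla V+Vu_r\,\partial_r\Phi\big)\rho\,dA .$$
We have $\int_{S\cap A} V|u|\,dx\lea\La$. Summing \eqref{trans} over dyadic $t$ with $\eta\le t\lea\La^{4/3}$ gives
$$\int_{S\cap A}|u\cdot\nabla V|\,dA\lea\sum_tt^{-1/2}(\La+t)^{3/4}\La^{2/3}\lea\La .$$
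So the right side of \eqref{anchor} is $O^*(\La^{1-\gamma})$.

(ii) By Lemma \ref{offaxis}, the region $\rho\ge1/8$ contributes $O^*(\La^{5/6})$. So we may assume that $g$ is supported in $\rho\le1/4$. The region $\rho<R^{-10}$ contributes $O(1)$. In the rest, write $\omega=\partial_zu_\rho-\partial_\rho u_z$ and integrate by parts. The term with $u_\rho$ is $O^*(G^{1/2})$. The terms with $u_z$ are bounded by
$$C\log R\int|u_z(R^{-10},z)|\,dz+C\int_{R^{-10}}^{1/4}\int|u_z|\,dz\,\frac{d\rho}\rho ,$$
where $z$ runs over $[2/5,4]$. By \eqref{uz} this is at most $Ch^{1/2}\log R+O^*(\La^{1/2})$.
\end{proof}

\section{Monotone vector fields and proof of Theorem \ref{main}}

We return to the original variables.

\subsection{The vector fields}
Let $\sigma=s(1-\gamma/4)$. For a parameter $L>1$ define $F$ by $F(0)=0$ and
$$F'(w)=w^{-\sigma}(1+w/L)^{-\nu},\qquad\nu=\begin{cases}2&\text{if }s=1,\\ \frac{1+s}2-\sigma&\text{if }s<1 .\end{cases}$$
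Constants below do not depend on $L$. We have $wF'\le(1-\sigma)F$. If $s<1$ we also have $F\lesssim wF'$.

With $w=r+z$, define in $Q$
\begin{equation}\label{X0}
X_0=-\frac{F(w)}\rho\,e_\rho-\Big(\int_w^\infty\frac{F'(t)}t\,dt\Big)e_z .
\end{equation}
Since $\partial_zw=w/r$, $\partial_\rho w=\rho/r$ and $\rho^2=w(r-z)$, a direct computation gives ${\rm div}\,X_0=0$ and
\begin{gather*}
\partial_\rho X_0^\rho=\frac F{\rho^2}-\frac{F'}r,\qquad\partial_zX_0^z=\frac{F'}r,\\
\partial_\rho X_0^z+\partial_zX_0^\rho=-\frac{2zF'}{r\rho},\qquad\partial_zX_0^\rho-\partial_\rho X_0^z=-\frac{2F'}\rho .
\end{gather*}
Therefore
\begin{equation}\label{form0}
\begin{split}
(u\cdot\nabla X_0)\cdot u&=\frac{F'}r\Big(u_z-\frac z\rho u_\rho\Big)^2+\frac{F-rF'}{\rho^2}u_\rho^2\\
&\gtrsim\frac{F'(r)}r\Big(|u|^2+\frac{r^2}{\rho^2}u_\rho^2\Big).
\end{split}
\end{equation}
Here we used $r\le w\le2r$ in $Q$, which gives $F-rF'\ge\sigma F$. If $s=1$ we take $X=X_0$.

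If $s<1$ we add a field supported near the axis. Let $\beta$ be the cutoff from the proof of Lemma \ref{crude}, and put
$$\Theta(t)=\int_t^\infty\beta(t')\,t'\log^2t'\,dt',\qquad X_1=\rho^{-1}\Big(\nabla\big[z^2F'(z)\Theta(\rho/z)\big]\Big)^\perp .$$
This field is divergence free and supported in $\{\rho\le z/2\}$. With $\tau=\log(z/\rho)$ its vertical component is $-F'(z)\beta(\rho/z)\tau^2$. Since $-zF''\ge\sigma F'$, on its support
\begin{gather*}
\partial_zX_1^z\ge\frac{F'(z)}z\big(\sigma\beta\tau^2-C(1+\tau)\big),\qquad|\partial_\rho X_1^\rho|\lesssim\frac{zF'(z)}{\rho^2},\\
|\partial_\rho X_1^z|+|\partial_zX_1^\rho|\lesssim\frac{(1+\tau)F'(z)}\rho .
\end{gather*}
Young's inequality gives, on the support of $X_1$,
$$(u\cdot\nabla X_1)\cdot u\ge\frac{F'(z)}z\Big(\big(\tfrac\sigma2\beta\tau^2-C\big)u_z^2-C\frac{z^2}{\rho^2}u_\rho^2\Big).$$
We take $X=X_0+c_0X_1$ with a small $c_0>0$ depending only on $s$. By \eqref{form0},
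\begin{equation}\label{form1}
(u\cdot\nabla X)\cdot u\gtrsim\frac{F'(r)}r\Big(\big(1+\log^2(r/\rho)\big)|u|^2+\frac{r^2}{\rho^2}u_\rho^2\Big).
\end{equation}

In both cases $m=-\rho X^\rho|_{\Gamma_a}$ and $n=-\rho X^z|_{\Gamma_e}$ are positive functions of $r$. They are $O(F(r))$, and their $k$-th derivatives are $O(F(r)r^{-k})$. The function $g=\rho(\partial_zX^\rho-\partial_\rho X^z)$ satisfies
$$|g|+r|\partial_zg|\lesssim F'(r)\big(1+\log(r/\rho)\big),\qquad|\partial_\rho g|\lesssim F'(r)/\rho .$$

\subsection{Proof of Proposition \ref{improve}}
Multiply \eqref{NS} by $\rho X$ and integrate over $Q\cap\{r>1\}$ with respect to $dA$. On $\partial Q$ the velocity is tangential and $\omega=0$. We obtain
\begin{equation}\label{mor}
\int(u\cdot\nabla X)\cdot u\,\rho\,dA=\int_{\Gamma_a}mp\,dr+\int_{\Gamma_e}np\,dr+\int\omega g\,dA+O(1),
\end{equation}
where $O(1)$ comes from $r=1$.

To justify this at infinity, insert a radial cutoff at $r\sim R$ and rescale. The extra terms are $F(R)/R$ times the sum of an integral as in Proposition \ref{wall}(ii) and a quantity bounded by
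$$C\int_A\Big(|u|^2+|p|+\frac{|u||u_\rho|}\rho\Big)dx .$$
If $s<1$, the last integral carries an additional weight $1+\log^2\rho$. These terms are then $O^*(R^s)$, while $F(R)/R\le C_LR^{-(1+s)/2}$. If $s=1$, $F$ is bounded, and these terms are $o(R)$. This follows from $u\in L^6$, $p\in L^3$ and $|u_\rho|/\rho\le|\nabla u|\in L^2$, together with the bound on $h$ in the case $s=1$ below. So the extra terms tend to zero. We use \eqref{mor} as an upper bound, obtained with the cutoff in place.

Let $R_j=2^j$. Let $G_j,T_j,h_j,\mathcal E_j$ be the quantities \eqref{GTh} and \eqref{Err} at the scale $R_j$. Split the right side of \eqref{mor} by a dyadic partition of unity in $r$. By Proposition \ref{wall}, the $j$-th piece is at most $CF(R_j)R_j^{-1}\mathcal E_j$ for large $j$. The remaining pieces contribute $O(1)$. All sums below run over $j\ge j_0$, with $j_0$ fixed.

\emph{The case $s=1$.} Since $u\in L^6$, H\"older's inequality gives $T\lesssim\La^{1-4\gamma/3}$. By Lemma \ref{head}, $h^{1/2}\lea\La^{1-\gamma}$. So $\mathcal E_j\lesssim R_j^{1-\gamma/3}$. As $F(R_j)/R_j\lesssim R_j^{-\sigma}$, \eqref{form0} and \eqref{mor} give
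\begin{equation}\label{sum}
\sum_jF'(R_j)G_j\le C .
\end{equation}

\emph{The case $s<1$.} Now $F(R_j)/R_j\approx F'(R_j)$. In the region which defines $T_j$ we have $\log(r/\rho)\gtrsim j$. So \eqref{form1} and \eqref{mor} give
$$\sum_jF'(R_j)\big(G_j+j^2T_j\big)\le C+C\sum_jF'(R_j)\Big((jT_jG_j)^{1/2}+jh_j^{1/2}\Big).$$
Here we used that $\sum_jR_j^{-\sigma+s(1-\gamma/3)}$ converges. All these sums are finite, because $G_j$ and $h_j^{1/2}$ are $O^*(R_j^s)$ and $F'(w)\le C_Lw^{-(1+s)/2}$.

Multiply \eqref{hbound}, with a small $\mu$, by $jF'(R_j)$ and sum over $j$. This gives
$$\sum_jF'(R_j)\,jh_j^{1/2}\le C+C\sum_jF'(R_j)\,j^{7/4}T_j .$$
By Young's inequality we arrive at
$$\sum_jF'(R_j)\big(G_j+j^2T_j\big)\le C+C\sum_jF'(R_j)\,j^{7/4}T_j .$$
For $j$ above a threshold independent of $L$, the terms on the right are absorbed on the left. The others are bounded independently of $L$. So \eqref{sum} holds in this case too.

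Letting $L\to\infty$ in \eqref{sum} gives $G_j\le CR_j^\sigma$, which implies $(A_\sigma)$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
One application of Proposition \ref{improve} gives $(A_{s})$ for some $s<1$. Finitely many further applications give $(A_s)$ for any prescribed $s>0$. So the rescaled solution satisfies $\int_{A^*}|u|^2dx\lea1$.

The proof of Lemma \ref{press} gives $\|p\|_{L^{3/2}(A)}\lea1+\|u\|^2_{L^3(A^*)}$. By the local energy identity and the Gagliardo--Nirenberg inequality,
$$\|\nabla u\|_{L^2(\{1\le r\le2\})}^2\lea1+\|u\|_{L^3(A^*)}^3\lea1+\|\nabla u\|_{L^2(A^*)}^{3/2}.$$
This holds for all large $R$, and $\|\nabla u\|_{L^2(A^*)}$ grows at most polynomially in $R$. Hence $\|\nabla u\|_{L^2(A^*)}\lea1$. The interior estimates for the Stokes system now bound every derivative of $u$ and $p$ on $A$ by a polynomial in $\|u\|_{H^1(A^*)}+\|p\|_{L^1(A^*)}$. Scaling back gives \eqref{decay}. \qed

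\medskip

For the corollary, multiply \eqref{NS} by $u$ and integrate over $\mathcal O\cap B_R$. By \eqref{decay} the terms on $\partial B_R$ are $O(R^{-1+3\epsilon})$. This proves (I), and (II) follows.

For (III), let $\delta$ be the size of the boundary data. If $\delta$ is small, there is a solution $v$ with the same data, finite Dirichlet energy and $|v|\le C\delta/(1+|x|)$, see \cite{Finn} and \cite[Section X.9]{Galdi}. By interior regularity $v$ also satisfies \eqref{decay}. So the energy identity for $u-v$ is justified, and Hardy's inequality gives
$$\int_{\mathcal O}|\nabla(u-v)|^2=\int_{\mathcal O}\big((u-v)\cdot\nabla(u-v)\big)\cdot v\le C\delta\int_{\mathcal O}|\nabla(u-v)|^2 .$$
Hence $u=v$. \qed

\end{document}
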